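\documentclass[12pt]{article}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}

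\title{Delocalization on rough interfaces of quantum Hall layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stack of quantum Hall layers, each surface step and each screw dislocation binds a chiral channel. We study random surfaces and dislocation walls on which both chiralities occur, so that the averaged indices may vanish. We prove that a stepped surface can be made insulating, by a spectral gap or by Anderson localization at even one energy, if and only if its height differences are bounded in mean. For arbitrary surface disorder, a roughness exponent $\alpha$ forces a mean square displacement of order at least $t^{2/(2-\alpha)}$ along a sequence of times. As applications, Landau operators on walls of randomly handed screw dislocations are superdiffusive in every Landau gap, and thermal roughening of a crystal face drives a localization transition across a whole interval of energies.
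\end{abstract}

\subsection*{Introduction}

A screw dislocation in a weak topological insulator binds states that propagate along its axis \cite{RZV}. Kubota \cite{Kubota} proved the corresponding gap-filling theorem for lattice models, and Kubota, Ludewig and Thiang \cite{KLT} proved it for the Landau operator on a helicoid. A step on the otherwise insulating top face of such a material binds a channel of the same kind \cite{YMTI}. In each case there is a single defect, and an index protects its states against perturbations.

A real interface has a positive density of these defects, of both signs. Channels of opposite chirality hybridize, and a filled gap then says little, because the states which fill it could all be localized. This is the usual expectation for a disordered two-dimensional system; see \cite{OAI} for the Anderson model. The question is when topology still forces the interface to conduct.

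The rigorous delocalization theorems for topological insulators that we know of start from a non-zero index. A jump of the Hall conductance produces at least one delocalized energy \cite{BES,GKS,PRR}. A non-zero Hall conductance produces absolutely continuous edge spectrum, even in a mobility gap \cite{BY}. A non-zero averaged boundary invariant excludes localization of surface states \cite{PSB,SS}. None of these applies when the two chiralities balance. In physics, balanced surfaces are predicted to conduct if the disorder has a suitable statistical symmetry \cite{RKS,FHEA}.

We show that the answer is governed by the \emph{fluctuations} of the index, and that no symmetry is needed. Let $h(a)$ be the height of the interface at $a\in\ZZ^2$ relative to the origin, and put $w(a)=\EE|h(a)|$. The interface is \emph{rough} if $w$ is unbounded. Theorem \ref{thm:dichotomy} says that a surface admits an insulating Hamiltonian exactly when it is not rough. On a rough surface, the localization length is infinite at every energy in the gap, whatever the surface disorder.

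Our main estimate makes this quantitative. Let $M(t)$ be the mean square displacement of the interface states in an arbitrarily narrow energy window, and let $\Lambda(T)=2+\int_1^T M(t)\,t^{-2}dt$. Then
\begin{equation}\label{eqn:intro}
w(a)\le C\,\Lambda(T)\qquad\text{whenever}\quad |a|^2\le T\Lambda(T)
\end{equation}
(Theorem \ref{thm:steps}). Thus power-law roughness forces superdiffusion (Corollary \ref{cor:exponents}). The same estimate holds for Landau operators on surfaces with a row of helical axes of random handedness (Theorem \ref{thm:wall}). Finally, we let $h$ be the discrete Gaussian model of a crystal face. For one fixed Anderson-type Hamiltonian, the gap is localized at low temperature and delocalized throughout at high temperature (Theorem \ref{thm:transition}).

\section{Background and warm-up}

This section explains the mechanism informally. The proofs begin in Section \ref{sec:flux} and do not depend on it.

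\subsection{Steps as streamlines}
Suppose each layer has Chern number $c$. A step is the edge of one layer, so it carries $c$ units of current. The steps are the level lines of $h$. Hence the interface current is divergence-free, with \emph{stream function} $c\,h$, and its flux through the segment from $0$ to $a$ is $\pm c\,h(a)$. Scattering between steps redistributes this current, but only by local circulations.

If $h$ varies by $L^\alpha$ over a square of side $L$, then about $L^\alpha$ channels run across that square. The square holds about $L^2$ states per unit energy, so these channels should cross it in time at most $L^{2-\alpha}$. This is the scaling predicted for a classical tracer in a random incompressible flow \cite{MdM,BG}; see \cite{KO} for rigorous classical bounds. We will derive it for coherent quantum motion, where there are no trajectories and interference might have caused localization.

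\subsection{The boundary unitary}
Let $f$ drop from $1$ to $0$ inside the bulk gap of a Hamiltonian $H$. The unitary $W=e^{2\pi i f(H)}$ is close to $1$ far from the interface. It represents the image of the bulk class under the $K$-theory boundary map. Following Kitaev \cite[Appendix C]{Kitaev}, regard $|W_{xy}|^2$ as a current from $y$ to $x$. Along a single edge or dislocation, the total current is the index which causes gap-filling.

\paragraph{Why is the averaged index not enough?}
On a two-dimensional interface, the mean of this current gives the noncommutative winding numbers of $W$. These see only the mean slope of $h$. We keep the flux through a long segment as a random variable.

\paragraph{Why does the flux control transport?}
The flux is not a homotopy invariant. It is, however, additive up to an error which \emph{does not grow with the length of the segment}, and which is bounded by a Sobolev norm. If $f$ is sharpened to width $1/T$, the relevant squared Sobolev norm is of order $\Lambda(T)$. The sharpened unitary involves only a fraction $1/T$ of the states, so it carries little flux. Comparing the two unitaries gives Eq.\ \eqref{eqn:intro}.

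\section{Flux of covariant unitaries}\label{sec:flux}

We write $\|\cdot\|_p$ for the Schatten norms, $\langle x\rangle=1+|x|$, and $a\wedge d=a_1d_2-a_2d_1$. Constants $C$ may change from line to line. They never depend on the vector $a$ or the time $T$.

\subsection{Sobolev unitaries}
Let $\tau$ be a measure-preserving action of $\ZZ^2$ on a probability space $(\Omega,\PP)$. Suppose we are given separable Hilbert spaces $\mathcal H_\omega=\bigoplus_{x\in\ZZ^2}\mathcal H_{\omega,x}$, whose summands we call \emph{columns}, and unitaries $\mathcal H_\omega\to\mathcal H_{\tau_a\omega}$ taking column $x+a$ to column $x$. A measurable family $A=(A_\omega)$ is \emph{covariant} if these unitaries intertwine $A_\omega$ and $A_{\tau_a\omega}$. Its norm $\|A\|$ is the essential supremum of the operator norms.

Let $\chi_x$ project onto column $x$, and put $A_{xy}=\chi_xA\chi_y$ and $X_j=\sum_x x_j\chi_x$. For bounded covariant $A$, the number $\mu_A(d)=\EE\|A_{y+d,y}\|_2^2$ does not depend on $y$. Define
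\[
\|A\|_\cT^2=\sum_d\mu_A(d),\qquad \cE_j(A)=\sum_{d\ne0}d_j^2\,\mu_A(d),\qquad \cE=\cE_1+\cE_2 .
\]
As in \cite{BES}, $A$ is \emph{Sobolev} if $\|A\|_\cT$ and $\cE(A)$ are finite. Let $\cU$ be the set of covariant unitaries $U$ such that $U-1$ is Sobolev.

Since $\|A\|_\cT^2=\EE\|A\chi_0\|_2^2=\EE\|\chi_0A\|_2^2$, we have $\|BAB'\|_\cT\le\|B\|\,\|A\|_\cT\|B'\|$ for covariant $B,B'$. By Fatou's lemma,
\begin{equation}\label{eqn:difference}
\cE_j(A)^{1/2}=\sup_{k\neq0}|k|^{-1}\big\|e^{ikX_j}Ae^{-ikX_j}-A\big\|_\cT .
\end{equation}

\begin{lem}\label{lem:calculus}
\begin{enumerate}
\item[(a)] $\cE_j(AB)^{1/2}\le\|A\|\,\cE_j(B)^{1/2}+\cE_j(A)^{1/2}\|B\|$. In particular, $\cU$ is a group.
\item[(b)] If $G$ is self-adjoint and Sobolev, then $e^{iG}\in\cU$ and $\cE_j(e^{iG})\le\cE_j(G)$.
\item[(c)] Every $U\in\cU$ with $\|U-1\|\le\frac12$ is of the form in (b).
\end{enumerate}
\end{lem}
\begin{proof}
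Part (a) follows from Eq.\ \eqref{eqn:difference}. So does (b), because Duhamel's formula gives $\|e^{iG}-e^{iG'}\|_\cT\le\|G-G'\|_\cT$. For (c), part (a) gives $\cE_j((U-1)^n)^{1/2}\le n2^{1-n}\cE_j(U)^{1/2}$. Hence the power series for $\log U$ converges in the Sobolev norm as well as in operator norm.
\end{proof}

\subsection{The flux is almost additive}
Identify $\RR^2$ with $\CC$. Fix $a\in\ZZ^2\setminus\{0\}$. Let $p$ be uniformly distributed in $[0,1]^2$, independently of $\omega$, and set $q=p+a$. From now on, $\EE$ includes the average over $p$. With the principal branch of the argument, put
\[
\alpha_p(y,x)=\Arg\frac{x-p}{y-p},\qquad \theta_0(x)=\Arg\frac{x-p}{x-q}.
\]
The function $\theta_0$ is smooth off the segment $[p,q]$ and jumps by $2\pi$ across it. So, for almost every $p$ and all $x,y\in\ZZ^2$, the formula
\begin{equation}\label{eqn:iota}
2\pi\,\iota(y,x)=\alpha_p(y,x)-\alpha_q(y,x)-\theta_0(x)+\theta_0(y)
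\end{equation}
defines the signed intersection number $\iota(y,x)\in\{0,\pm1\}$ of $[y,x]$ with $[p,q]$.

\begin{dfn}
The \emph{flux} of $U\in\cU$ is the random variable
\[
J_a(U)=\sum_{x\ne y}\iota(y,x)\,\|U_{xy}\|_2^2 .
\]
\end{dfn}

The expected number of segments $[y,y+d]$, $y\in\ZZ^2$, which meet $[p,q]$ is $|a\wedge d|$. Therefore
\begin{equation}\label{eqn:crude}
\EE|J_a(U)|\le\sum_{d\neq0}|a\wedge d|\,\mu_U(d)\le\|U-1\|_\cT\Big(|a_1|\,\cE_2(U)^{1/2}+|a_2|\,\cE_1(U)^{1/2}\Big).
\end{equation}
This bound grows with $a$. To obtain bounds that do not, we use the Schatten $3$-norm, as in the index theory of \cite{ASS,BES}. The next lemma is proved by Marcinkiewicz's truncation argument.

\begin{lem}\label{lem:schatten}
There is an absolute constant $C$ such that, for every bounded $u:\ZZ^2\to\CC$ and every unitary $U$ on $\mathcal H_\omega$,
\[
\|[u,U]\|_3^3\le C\sum_{x\neq y}|u(x)-u(y)|^3\,\|U_{xy}\|_2^2 .
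\]
\end{lem}
\begin{proof}
It suffices to treat real $u$. Choose $\xi\in C_c^\infty(\RR)$ with $|\xi(t)|\le|t|$, and with $\xi(t)=t$ on $[-1,1]$. For $s>0$, the operator
\[
A_s=\frac{s}{2\pi}\int\hat\xi(k)\,e^{iku/s}\,U\,e^{-iku/s}\,dk
\]
has norm at most $C_0s$, and its blocks are $s\,\xi\big((u(x)-u(y))/s\big)U_{xy}$. Thus $B_s=[u,U]-A_s$ satisfies
\[
\|B_s\|_2^2\le4\sum_{|u(x)-u(y)|>s}|u(x)-u(y)|^2\,\|U_{xy}\|_2^2 .
\]
At most $s^{-2}\|B_s\|_2^2$ singular values of $[u,U]$ exceed $(C_0+1)s$. It follows that $\|[u,U]\|_3^3\le3(C_0+1)^3\int_0^\infty\|B_s\|_2^2\,ds$, which gives the claim.
\end{proof}

For $\kappa>0$, write $\cE^\kappa=\kappa\,\cE_1+\kappa^{-1}\cE_2$.

\begin{prop}\label{prop:quasi}
There is an absolute constant $C$ such that, for all $a$ and $\kappa$, all $U,V\in\cU$, and all self-adjoint Sobolev $G$,
\begin{align}
\EE\big|J_a(UV)-J_a(U)-J_a(V)\big|&\le C\big(\cE^\kappa(U)+\cE^\kappa(V)\big),\label{eqn:quasi}\\
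\EE\big|J_a(e^{iG})\big|&\le C\,\cE^\kappa(G).\label{eqn:exp}
\end{align}
\end{prop}

\begin{proof}
First let $\kappa=1$. Put $\rho_p(y,x)=\min(1,|x-y|/|y-p|)$ and
\[
N(U)=\sum_{x\ne y}\big(\rho_p(y,x)+\rho_q(y,x)\big)^3\,\|U_{xy}\|_2^2 .
\]
Averaging over $p$ turns the sum over $y$ into an integral over the plane. Since $\int_{\RR^2}\min(1,|d|/|z|)^3\,dz=3\pi|d|^2$, we get
\begin{equation}\label{eqn:N}
\EE N(U)\le C\,\cE(U).
\end{equation}

We next replace the flux by a smeared version. Let $\eta:\RR^2\to[0,1]$ equal $1$ for $|x-p|\le2|a|$, vanish for $|x-p|\ge4|a|$, and be linear in $|x-p|$ in between. Set $\theta=\eta\theta_0$, $\zeta=\theta_0-\theta$ and $v=e^{i\theta}$. The function $\zeta$ is bounded by $\pi$ and is Lipschitz, with $|\nabla\zeta(x)|\le C/|x-p|$. Hence $|\zeta(x)-\zeta(y)|\le C\rho_p(y,x)$. Also $|\alpha_p|\le\pi\rho_p$. Therefore
\[
\Theta(y,x):=\theta(x)-\theta(y)+2\pi\iota(y,x)=\alpha_p(y,x)-\alpha_q(y,x)-\zeta(x)+\zeta(y)
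\]
satisfies $|\Theta|\le C(\rho_p+\rho_q)$. As $v(x)\overline{v(y)}=e^{i\Theta(y,x)}$, Lemma \ref{lem:schatten} gives
\begin{equation}\label{eqn:S3}
\|[v,U]\|_3^3\le C\,N(U).
\end{equation}
The operator $K=U-1$ is normal, so $\|\chi_xK\|_2=\|K\chi_x\|_2$, and these norms are almost surely finite. Since $\theta$ has finite support in $\ZZ^2$, it follows that $\sum_{x\neq y}(\theta(x)-\theta(y))\|U_{xy}\|_2^2=0$. Using $|\Theta-\sin\Theta|\le|\Theta|^3$, we obtain
\begin{equation}\label{eqn:smeared}
|\Phi(U)-2\pi J_a(U)|\le C\,N(U),\qquad \Phi(U):=\sum_{x\ne y}\sin\Theta(y,x)\,\|U_{xy}\|_2^2 .
\end{equation}

The quantity $\Phi$ is a linearization of the Exel--Loring invariant \cite{EL} of the pair $(v,U)$. To see this, let $\chi$ project onto the finitely many columns on which $\theta\neq0$. Choose finite-rank projections $\Pi_n\uparrow\chi$ that commute with every $\chi_x$. Put
\[
v_n=1+(v-1)\Pi_n,\qquad Z_n(U)=v_nUv_n^*U^* .
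\]
These are unitaries which differ from $1$ by finite-rank operators. We have $Z_n(U)-1=(v_nKv_n^*-K)(1+K^*)$ and $\Tr(v_nKv_n^*-K)=0$. So
\[
\Tr(Z_n(U)-1)=\Tr\big((v_n-1)\,\chi K\,v_n^*\,K^*\chi\big)+\Tr\big(K\chi\,(v_n^*-1)\,\chi K^*\big).
\]
Here $\chi K$ and $K\chi$ are Hilbert--Schmidt, and $v_n\to v$ strongly. Hence the right side tends to $\sum_{x,y}(v(x)\overline{v(y)}-1)\|K_{xy}\|_2^2$, whose imaginary part is $\Phi(U)$. For the same reason, $[v_n,U]\to[v,U]$ in Hilbert--Schmidt norm. Thus $\|Z_n(U)-1\|_3\to\|[v,U]\|_3$.

Now $Z_n(UV)=(1+A)(1+B)$, where $1+A=Z_n(U)$ and $1+B=UZ_n(V)U^*$. Unitarity gives $\re A=-\frac12A^*A$, and likewise for $B$. So the imaginary part of the cross term is of third order:
\[
|\im\Tr AB|=\big|\Tr(\re A\,\im B+\im A\,\re B)\big|\le\tfrac12\big(\|A\|_3^3+\|B\|_3^3\big).
\]
Letting $n\to\infty$ and using Eq.\ \eqref{eqn:S3}, we find
\[
|\Phi(UV)-\Phi(U)-\Phi(V)|\le C\big(N(U)+N(V)\big).
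\]
Together with Eqs.\ \eqref{eqn:N} and \eqref{eqn:smeared}, and with $\cE_j(UV)\le2\cE_j(U)+2\cE_j(V)$, this proves Eq.\ \eqref{eqn:quasi} for $\kappa=1$.

For general $\kappa$, repeat the argument with lengths and angles measured in the metric $\kappa\,dx_1^2+\kappa^{-1}dx_2^2$. This changes neither areas nor intersection numbers.

Finally, let $j_n=J_a(e^{iG/2^n})$. By Eq.\ \eqref{eqn:quasi} and Lemma \ref{lem:calculus}(b), $\EE|j_n-2j_{n+1}|\le C4^{-n}\cE^\kappa(G)$. The first inequality in Eq.\ \eqref{eqn:crude} gives $\EE|j_n|\le|a|\,4^{-n}\cE(G)$, so $2^nj_n\to0$ in $L^1$. Summing $j_0=\sum_{n\geq 0}2^n(j_n-2j_{n+1})$ proves Eq.\ \eqref{eqn:exp}.
\end{proof}

\begin{cor}\label{cor:homotopy}
If $U_0$ and $U_1$ are joined by a norm-continuous path in $\cU$, then $\sup_a\EE|J_a(U_1)-J_a(U_0)|<\infty$.
\end{cor}
\begin{proof}
Subdividing the path and using Lemma \ref{lem:calculus}(c), write $U_1=e^{iG_1}\cdots e^{iG_n}U_0$. Then apply Prop.\ \ref{prop:quasi}.
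\end{proof}

\subsection{Flux and transport}

\begin{dfn}\label{dfn:confined}
A covariant family $H$ of self-adjoint operators is \emph{confined} on a bounded open interval $\Delta$ if, for each compact $I\subset\Delta$, there are $C$ and $m$ such that
\[
\|\varphi(H)\|_\cT^2+\cE(\varphi(H))\le C\,\|\varphi\|_{C^m}^2
\]
for all smooth $\varphi$ supported in $I$.
\end{dfn}

In the examples, this expresses that states with energy in $\Delta$ stay near the interface. Fix a smooth real function $f$ which is $1$ to the left, and $0$ to the right, of a compact subinterval of $\Delta$. The \emph{boundary unitary} $W=e^{2\pi if(H)}$ then belongs to $\cU$.

We use two standard measures of delocalization. For $E\in\Delta$, take $g\in C_c^\infty(\Delta)$ equal to $1$ near $E$. We say that the \emph{localization length at $E$ is finite} if
\[
\cE\big(g(H)\,1_{(-\infty,E]}(H)\big)<\infty .
\]
This is the condition of \cite{BES}, imposed on the interface states. It does not depend on $g$.

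Next, for any real $g\in C_c^\infty(\Delta)$ with $g\not\equiv0$, define the \emph{mean square displacements} as in \cite{GKS}, together with their weighted integrals:
\begin{equation}\label{eqn:M}
M_j(t)=\EE\sum_x x_j^2\,\big\|\chi_x\,e^{-itH}g(H)\chi_0\big\|_2^2,\qquad \Lambda_j(T)=1+\int_1^T\frac{M_j(t)}{t^2}\,dt .
\end{equation}
Thus $M_j(t)=\cE_j(e^{-itH}g(H))$, which is locally bounded in $t$. Put $M=M_1+M_2$ and $\Lambda=\Lambda_1+\Lambda_2$.

\begin{thm}\label{thm:abstract}
Let $H$ be confined on $\Delta$.
\begin{enumerate}
\item[(a)] If the localization length is finite at some $E\in\Delta$, then $\sup_a\EE|J_a(W)|<\infty$.
\item[(b)] For every $g$ as above, there is $C$ such that for all $a$ and all $T\ge1$, with $\Lambda_j=\Lambda_j(T)$,
\[
\EE|J_a(W)|\le C\Big(\sqrt{\Lambda_1\Lambda_2}+|a_1|\sqrt{\Lambda_2/T}+|a_2|\sqrt{\Lambda_1/T}\Big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
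(a) The function $f-(1-g)1_{(-\infty,E]}$ lies in $C_c^\infty(\Delta)$. Hence $G=2\pi(f-1_{(-\infty,E]})(H)$ is Sobolev. Since $W=e^{iG}$, Eq.\ \eqref{eqn:exp} applies.

(b) Choose $E_0$ and $\delta>0$ so that $g$ has no zero on $I_4$, where $I_k=[E_0-k\delta,E_0+k\delta]$. For $k=2,3$, take a smooth $g_k:\RR\to[0,1]$ which equals $1$ on $I_k$ and is supported in $I_{k+1}$. Set $m_j(t)=\cE_j(e^{-itH}g_2(H))$, an even function of $t$. We have
\[
g_3=(g_3/g)\,g,\qquad e^{-intH}g_2(H)=g_2(H)\big(e^{-itH}g_3(H)\big)^n .
\]
So Lemma \ref{lem:calculus}(a) gives $m_j(nt)\le Cn^2(1+M_j(t))$ for all integers $n\ge1$. Use this with $n=1$ on $[0,T]$, and with $n=2^k$ on $[2^{k-1}T,2^kT]$. The result is
\begin{equation}\label{eqn:weighted}
\int_\RR\frac{m_j(t)\,dt}{\langle t\rangle^2\langle t/T\rangle^2}\le C\Lambda_j+C\sum_{k\ge1}2^{-k}\int_{T/2}^T\frac{1+M_j(t)}{t^2}\,dt\le C\Lambda_j .
\end{equation}

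Let $\vartheta$ be smooth and real, equal to $1$ on $(-\infty,-\delta]$ and to $0$ on $[\delta,\infty)$. The functions
\[
\varphi_T(u)=\vartheta(u)-\vartheta(Tu),\qquad \psi_T(u)=e^{2\pi i\vartheta(Tu)}-1
\]
are supported in $[-\delta,\delta]$. Both Fourier transforms are bounded by $C\langle t\rangle^{-1}\langle t/T\rangle^{-1}$. For $\psi_T$ this follows by scaling. For $\varphi_T$ it follows from $|\hat\varphi_T|\le C$ and $|t\hat\varphi_T(t)|=|\widehat{\vartheta'}(t)-\widehat{\vartheta'}(t/T)|$.

Let $\phi$ be either function. For $E\in I_1$ we have $\phi(H-E)=\phi(H-E)g_2(H)$. Apply Plancherel's theorem in the variable $E$ to each Hilbert--Schmidt block. With Eq.\ \eqref{eqn:weighted}, this gives
\begin{align}
\int_{I_1}\cE_j\big(\phi(H-E)\big)\,dE&\le\frac1{2\pi}\int_\RR|\hat\phi(t)|^2\,m_j(t)\,dt\le C\Lambda_j,\label{eqn:planch1}\\
\int_{I_1}\|\psi_T(H-E)\|_\cT^2\,dE&\le\|\psi_T\|_{L^2}^2\,\|g_2(H)\|_\cT^2\le C/T .\label{eqn:planch2}
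\end{align}

For $E\in I_1$, factor $W=e^{iG_E}W_E$, where
\[
W_E=1+\psi_T(H-E),\qquad G_E=2\pi\big(f(H)-\vartheta(H-E)\big)+2\pi\varphi_T(H-E).
\]
The first summand of $G_E$ has Sobolev norm bounded uniformly in $E$, because $H$ is confined. By Prop.\ \ref{prop:quasi},
\[
\EE|J_a(W)|\le\EE|J_a(W_E)|+C\big(\cE^\kappa(G_E)+\cE^\kappa(W_E)\big).
\]
Average this over $E\in I_1$. By Eq.\ \eqref{eqn:planch1}, the second term contributes at most $C(\kappa\Lambda_1+\kappa^{-1}\Lambda_2)$, and we choose $\kappa=\sqrt{\Lambda_2/\Lambda_1}$. For the first term, use Eq.\ \eqref{eqn:crude}, the Cauchy--Schwarz inequality, and Eqs.\ \eqref{eqn:planch1}--\eqref{eqn:planch2}.
\end{proof}

\section{Stepped surfaces of layered insulators}\label{sec:steps}

\subsection{Admissible Hamiltonians}
Write points of $\ZZ^3$ as $\bx=(x,x_3)$, with $x\in\ZZ^2$. Let $H_{\rm b}$ be a translation-invariant, finite-range, self-adjoint operator on $\ell^2(\ZZ^3;\CC^N)$. A crystal occupying $\Gamma\subset\ZZ^3$ is described by
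\[
H^\Gamma=1_\Gamma H_{\rm b}1_\Gamma+E_{\rm v}(1-1_\Gamma),
\]
where the constant $E_{\rm v}>\|H_{\rm b}\|$ models the vacuum. Let $H_{\rm flat}$ be this operator for $\Gamma=\{x_3\le0\}$. Its spectrum contains $\sigma(H_{\rm b})$ and $E_{\rm v}$.

Fix $\lambda\ge0$ and a bounded open interval $\Delta$ below $E_{\rm v}$. Let $P$ be the spectral projection of $H_{\rm b}$ below $\Delta$. \emph{We assume that the flat face is insulating, $\dist(\Delta,\sigma(H_{\rm flat}))>\lambda$, and that the Chern number per layer is non-zero:}
\begin{equation}\label{eqn:chern}
c:=2\pi\sum_{\bx,\bz}(z\wedge x)\,\im\tr\big(P(0,\bx)P(\bx,\bz)P(\bz,0)\big)\ne0 .
\end{equation}
This is the Kubo formula $2\pi i\tr\big(P[[X_1,P],[X_2,P]]\big)(0,0)$, written out. For small $\lambda$, both assumptions hold for any weakly coupled stack of Chern insulators.

A \emph{random surface} is a measurable family $h_\omega:\ZZ^2\to\ZZ$ such that
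\[
h_{\tau_a\omega}(x)=h_\omega(x+a)-h_\omega(a),\qquad w(a):=\EE|h(a)|<\infty .
\]
So $h(0)=0$, the increments of $h$ are stationary, and $w(a)\le C|a|$. The surface is \emph{smooth} if $w$ is bounded, and \emph{rough} otherwise. The crystal is $\Gamma_\omega=\{x_3\le h_\omega(x)\}$. The columns are the vertical lines in $\ZZ^3$, and covariance refers to translation by $(a,h_\omega(a))$.

\begin{dfn}
An \emph{admissible Hamiltonian} is a family $H_\omega=H^{\Gamma_\omega}+V_\omega+V'_\omega$, where $V$ and $V'$ are bounded, covariant, self-adjoint and of uniformly finite range, and:
\begin{itemize}
\item the bulk disorder satisfies $\|V'\|\le\lambda$;
\item the surface term satisfies $V=1_\cD V1_\cD$, for a covariant set $\cD_\omega\subset\ZZ^3$ with a finite expected number of sites per column.
\end{itemize}
\end{dfn}

The term $V$ need not be small, and it may depend on the entire surface. It can describe impurities, reconstruction, or the addition and removal of material.

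Enlarge $\cD$ by the endpoints of all nearest-neighbour bonds that leave $\Gamma$. The expected number of sites per column stays finite, because the increments of $h$ are integrable. Put $\varrho(\bx)=1+\dist(\bx,\cD)$. Since $\varrho(\bx)^{-4}\le\sum_{\by\in\cD}\langle\bx-\by\rangle^{-4}$,
\begin{equation}\label{eqn:depth}
\EE\sum_{x_3}\varrho(x,x_3)^{-4}\le C\sum_{y\in\ZZ^2}\langle x-y\rangle^{-3}<\infty .
\end{equation}

\begin{lem}\label{lem:confined}
Every admissible Hamiltonian is confined on $\Delta$.
\end{lem}
\begin{proof}
Let $H^{\by}=H_{\rm b}+V'$ if $\by\in\Gamma$, and $H^{\by}=E_{\rm v}+V'$ otherwise. This operator agrees with $H$ within distance $\varrho(\by)-C$ of $\by$. On a bounded interval, a smooth $\varphi$ is within $C_mk^{-m}\|\varphi\|_{C^m}$ of a polynomial of degree $k$. As the operators have finite range, it follows that for each $n$,
\begin{equation}\label{eqn:local}
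|\varphi(H)(\bx,\by)|\le \frac{C_n\|\varphi\|_{C^{n}}}{\langle\bx-\by\rangle^{n}},\qquad
\big|\big(\varphi(H)-\varphi(H^{\by})\big)(\bx,\by)\big|\le\frac{C_n\|\varphi\|_{C^{2n}}}{\langle\bx-\by\rangle^{n}\varrho(\by)^{n}} .
\end{equation}
Here $|\cdot|$ is the Hilbert--Schmidt norm of an $N\times N$ matrix. If $\varphi$ is supported in $\Delta$, then $\varphi(H^\by)=0$. Now use Eq.\ \eqref{eqn:depth}.
\end{proof}

\subsection{The flux measures the height}

\begin{prop}\label{prop:height}
For every admissible Hamiltonian, $\EE|J_a(W)|\ge|c|\,w(a)-C$.
\end{prop}

\begin{proof}
Scaling $V+V'$ to zero gives a norm-continuous path of boundary unitaries in $\cU$. By Corollary \ref{cor:homotopy}, we may therefore take $H=H^\Gamma$. Put $F=f(H)$ and $U_s=e^{2\pi isF}$, so that $U_0=1$ and $U_1=W$. For a triple $\sigma=(\by,\bz,\bx)$ of sites, define
\[
Q(\sigma)=2\pi\int_0^1\im\tr\big(U_s(\bx,\by)^*\,F(\bx,\bz)\,U_s(\bz,\by)\big)\,ds .
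\]
This vanishes unless all three sites lie in $\Gamma$. It is antisymmetric in $\bz,\bx$. By unitarity, and by differentiating $|U_s(\bx,\by)|^2$,
\begin{equation}\label{eqn:marginals}
\sum_\by Q(\by,\bz,\bx)=0,\qquad -2\sum_\bz Q(\by,\bz,\bx)=|W(\bx,\by)|^2\quad(\bx\ne\by).
\end{equation}
Let $Q_{\rm b}$ be the same expression with $P$ in place of $F$. By Eq.\ \eqref{eqn:local}, $Q$ and $Q_{\rm b}$ decay faster than any power of $\operatorname{diam}\sigma$, and
\begin{equation}\label{eqn:Qlocal}
|Q(\sigma)-Q_{\rm b}(\sigma)|\le C_n\langle\operatorname{diam}\sigma\rangle^{-n}\varrho(\by)^{-4}\qquad(\by\in\Gamma).
\end{equation}

For an antisymmetric function $\jmath$ of two sites, write $\delta\jmath(\sigma)=\jmath(\by,\bz)+\jmath(\bz,\bx)+\jmath(\bx,\by)$. By Eq.\ \eqref{eqn:iota}, $\delta\iota=n_p-n_q$, where $n_p(\sigma)$ is the winding number of the projected triangle $(y,z,x)$ about $p$. To obtain convergent sums, cut $\iota$ off at depth $m$:
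\[
\iota_m(\by,\bx)=\iota(y,x)\,1[y_3>-m]\,1[x_3>-m].
\]
Almost surely $\sum_y\langle y\rangle^{-4}|h(y)|<\infty$, so the sums below converge absolutely. Eq.\ \eqref{eqn:marginals} and the antisymmetry of $Q$ give
\[
\sum_\sigma Q(\sigma)\,\delta\iota_m(\sigma)=\sum_{\bx,\by}\iota_m(\by,\bx)\,|W(\bx,\by)|^2\;\longrightarrow\;J_a(W)\qquad(m\to\infty).
\]
Split $\delta\iota_m=(n_p-n_q)\,1[y_3>-m]+\xi_m$.

The function $\xi_m$ is bounded. It vanishes unless $\sigma$ has vertices on both sides of the cut, and a projected side meeting $[p,q]$. Translate $\sigma$ upwards by $m$, and use Eq.\ \eqref{eqn:Qlocal} and dominated convergence. This shows that $\sum Q\,\xi_m$ tends to $k_a(p):=\sum Q_{\rm b}\,\xi_0$, a number which does not depend on the surface.

In the other term, replace $Q$ by $Q_{\rm b}1[\by\in\Gamma]$. If $n_p(\sigma)\neq0$, then $\operatorname{diam}\sigma\ge|y-p|$. So the error is at most
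\[
C\sum_{\by}\varrho(\by)^{-4}\big(\langle y-p\rangle^{-3}+\langle y-q\rangle^{-3}\big),
\]
uniformly in $m$. By Eq.\ \eqref{eqn:depth}, this has expectation at most $C$. The function
\[
\gamma(y-p)=\sum_{\bz,\bx}Q_{\rm b}(\by,\bz,\bx)\,n_p(\by,\bz,\bx)
\]
is rapidly decreasing, and what remains is
\[
\sum_y\big(\gamma(y-p)-\gamma(y-q)\big)\big(m+\max(h(y),-m)\big).
\]
The summand $m$ cancels, because $q-p\in\ZZ^2$. In the limit we obtain
\begin{equation}\label{eqn:stream}
J_a(W)=k_a(p)+\sum_y\gamma(y-p)\big(h(y)-h(y+a)\big)+R_a,\qquad\EE|R_a|\le C .
\end{equation}

For the flat surface $W=1$, so Eq.\ \eqref{eqn:stream} shows that $\EE|k_a(p)|\le C$. Moreover, $\EE|h(y)|=\EE|h(y+a)-h(a)|\le C|y|$. With $c(p)=\sum_y\gamma(y-p)$, we conclude that
\[
\EE\big|J_a(W)+c(p)\,h(a)\big|\le C .
\]

Since $p$ is independent of $h$, it remains to check that $\EE\,c(p)=c$. In the bulk, $U_s=1+(e^{2\pi is}-1)P$, and $\int_0^1|e^{2\pi is}-1|^2ds=2$. So for $\bx,\bz\ne0$,
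\[
Q_{\rm b}(0,\bz,\bx)=4\pi\im\tr\big(P(0,\bx)P(\bx,\bz)P(\bz,0)\big).
\]
The integral of $n_p(0,\bz,\bx)$ over $p\in\RR^2$ is the signed area $\frac12\,z\wedge x$. Hence $\EE\,c(p)=\int_{\RR^2}\gamma$ is the sum in Eq.\ \eqref{eqn:chern}.
\end{proof}

\subsection{Delocalization on rough surfaces}
Combining Prop.\ \ref{prop:height} with Theorem \ref{thm:abstract}(b) gives our main estimate.

\begin{thm}\label{thm:steps}
Let $H$ be an admissible Hamiltonian on a random surface, and let $g\in C_c^\infty(\Delta)$ be real and not identically zero. There is $C$ such that for all $a\in\ZZ^2$ and $T\ge1$,
\[
\EE|h(a)|\le C\Big(\sqrt{\Lambda_1(T)\Lambda_2(T)}+|a_1|\sqrt{\Lambda_2(T)/T}+|a_2|\sqrt{\Lambda_1(T)/T}\Big).
\]
\end{thm}

\begin{cor}\label{cor:exponents}
Let $H$ and $g$ be as in Theorem \ref{thm:steps}.
\begin{enumerate}
\item[(a)] If $w(L,0)\ge L^\alpha/C$ for all $L\ge1$, where $0<\alpha\le1$, then
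\[
\Lambda(T)\ge T^{\alpha/(2-\alpha)}/C'\quad(T\ge1),\qquad\limsup_{t\to\infty}\frac{M(t)}{t^{2/(2-\alpha)}}>0 .
\]
\item[(b)] If $w(L,0)\ge\sqrt{\log L}/C$ for all $L\ge1$, then
\[
\Lambda(T)\ge\sqrt{\log T}/C'\quad(T\ge1),\qquad\limsup_{t\to\infty}\frac{M(t)\sqrt{\log t}}{t}>0 .
\]
\end{enumerate}
\end{cor}
\begin{proof}
For $L=\lceil\sqrt{T\Lambda(T)}\,\rceil$, the theorem gives $w(L,0)\le C\Lambda(T)$. This yields the bounds on $\Lambda$. If either upper limit were zero, integration in Eq.\ \eqref{eqn:M} would contradict the corresponding bound.
\end{proof}

\begin{example}
Let $B$ be a fractional Brownian field of index $\alpha\in(0,1)$ with $B(0)=0$, and let $u$ be independent and uniform in $[0,1)$. Then $h(x)=\lfloor B(x)+u\rfloor$ is a random surface with zero mean slope, and (a) applies to it.
\end{example}

Roughness is also the only obstruction to an insulating surface.

\begin{thm}\label{thm:dichotomy}
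For a random surface, the following are equivalent.
\begin{enumerate}
\item[(i)] The surface is smooth.
\item[(ii)] Some admissible Hamiltonian has no spectrum in $\Delta$.
\item[(iii)] Some admissible Hamiltonian has finite localization length at some $E\in\Delta$.
\item[(iv)] Some admissible Hamiltonian has $\int_1^\infty M(t)\,t^{-2}dt<\infty$ for some $g\not\equiv0$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (iii) and (iv). By Prop.\ \ref{prop:height} and Theorem \ref{thm:abstract}(a), (iii) implies (i). Letting $T\to\infty$ in Theorem \ref{thm:steps} shows that (iv) implies (i).

Assume (i). We construct a covariant reference plane, by the standard argument that a tight cocycle is a coboundary (cf.\ \cite{Schmidt}). Let $\pi_L(\omega,k)$ be the fraction of sites $x\in[-L,L]^2$ with $h_\omega(x)=k$. Let $\pi$ be a weak limit point of these functions in $L^2(\Omega\times\ZZ)$. We have $\EE\sum_k|k|\pi_L(\cdot,k)\le\sup w$. So $\pi(\omega,\cdot)$ is almost surely a probability distribution, and it obeys the same bound. Boundary terms vanish as $L\to\infty$, which gives $\pi(\tau_a\omega,k)=\pi(\omega,k+h_\omega(a))$.

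The smallest median $\ell(\omega)$ of $\pi(\omega,\cdot)$ therefore satisfies
\[
\ell(\tau_a\omega)=\ell(\omega)-h_\omega(a),\qquad\EE|\ell|\le2\sup w .
\]
The half-space $\Gamma'_\omega=\{x_3\le\ell(\omega)\}$ is covariant, and it differs from $\Gamma_\omega$ at $|\ell(\tau_x\omega)|$ sites of column $x$. So $H^{\Gamma'}$ is admissible, with $V=H^{\Gamma'}-H^\Gamma$. It is a translate of $H_{\rm flat}$, which proves (ii).
\end{proof}

\section{Landau operators on random helical surfaces}\label{sec:wall}

We now return to the continuum setting of \cite{KLT}, with a row of dislocations in place of a single one. For simplicity, the surface is given the flat metric pulled back from the plane.

\subsection{A wall of screw dislocations}
Let $h_\omega:\ZZ\to\ZZ$ have increments in $\{0,\pm1\}$, and suppose that $h_{\tau_a\omega}(n)=h_\omega(n+a_1)-h_\omega(a_1)$. Take copies $S_k^\pm$, $k\in\ZZ$, of the half-planes $\{(x,y):\pm y\ge0\}$. Remove from them the discs of radius $r_0\in(0,\frac12)$ about the points $(n,0)$, $n\in\ZZ$. Along the interval between discs $n$ and $n+1$, glue $S_k^+$ to $S^-_{k+h(n)}$.

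The result is a $\ZZ$-cover $Y_\omega$ of the perforated plane. It has a screw dislocation with Burgers number $h(n)-h(n-1)$ at the $n$-th disc. Column $(n,j)$ is the part of $S_j^-\cup S^+_{j-h(n)}$ over $n\le x<n+1$. Thus $X_1$ measures position along the row, and $X_2$ measures position along the axes. Covariance refers to the translation $x\mapsto x-a_1$, together with the relabelling of sheets that sends column $(n,j)$ to $(n,j)-a$.

Let $b>0$, $A=-by\,dx$, and
\[
H_\omega=(d-iA)^*(d-iA)+V_\omega\quad\text{on }L^2(Y_\omega),
\]
with Dirichlet boundary conditions. The potential $V$ is real, bounded and covariant. We require $|V|\le\lambda<b$ outside a fixed strip $|y|\le r_1$. For an integer $\nu\ge1$, let
\[
\Delta=\big((2\nu-1)b+\lambda,\;(2\nu+1)b-\lambda\big).
\]

\subsection{Cutting along the wall}

\begin{prop}\label{prop:wall}
The family $H$ is confined on $\Delta$, and $\EE|J_{(L,0)}(W)|\ge\nu\,\EE|h(L)|-C$ for all $L\ge1$.
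\end{prop}

\begin{proof}
Divide the half-planes into unit squares, and call the parts lying in $Y_\omega$ \emph{cells}. A path of length $R$ changes the column label by at most $C\langle R\rangle$, so balls have polynomial volume growth. By the diamagnetic inequality and comparison with the plane, the heat kernel of $H$ is bounded by $e^{t\|V\|}/4\pi t$. Hence $\|(H+C_1)^{-1}1_B\|_2\le C$ for every cell $B$, where $C_1=\|V\|+1$.

For $\varphi\in C_c^\infty(\RR)$, write $\varphi(H)$ as a Fourier integral of $\cos(t\sqrt{H+C_1})$, and cut the integral off smoothly to $|t|<R$. The truncated operator has propagation at most $R$. Its action on $L^2(B)$ depends only on $H$ within distance $R$ of $B$. The remainder is a function of $H$ bounded by $C_mR^{-m}(H+C_1)^{-1}$, so on $L^2(B)$ it has Hilbert--Schmidt norm $O(R^{-m})$ for every $m$. The constants involve only the support and finitely many derivatives of $\varphi$.

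This is the analogue of Eq.\ \eqref{eqn:local}, with cells in place of sites and $\langle y\rangle$ in place of $\varrho$. Far from the wall, $H$ agrees with a planar Landau operator whose potential is bounded by $\lambda$. That operator has no spectrum in $\Delta$. So $H$ is confined.

By Corollary \ref{cor:homotopy}, we may scale $V$ to zero. Let $H'$ be the Dirichlet Landau operator on the disjoint union of the full half-planes $S^\pm_k$. Extend $F=f(H)$ by zero on the discs, and put $F'=f(H')$. Both operators $H,H'$ are non-negative, so the estimates above apply to $f$. They show that $F'-F$ is Sobolev and, by the Schur test, that $[X_j,F]$ and $[X_j,F']$ are bounded. For $F_s=F+s(F'-F)$,
\[
e^{2\pi iF_s}-e^{2\pi iF}=2\pi is\int_0^1e^{2\pi itF_s}\,(F'-F)\,e^{2\pi i(1-t)F}\,dt .
\]
The outer factors have bounded commutators with $X_j$, so the integral is Sobolev by Eq.\ \eqref{eqn:difference}. Thus $e^{2\pi iF_s}$ is a norm-continuous path in $\cU$, and we may replace $W$ by $W'=e^{2\pi iF'}$.

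The unitary $W'$ acts separately on each half-plane. A lower half-plane connects only columns with the same second coordinate. It contributes nothing to the flux through the horizontal segment $[p,p+(L,0)]$.

On each upper half-plane, $W'$ is the same translation-invariant unitary $W^+$. Let $\mu(d)$ be the squared Hilbert--Schmidt norm of its block from strip $n$ to strip $n+d$. For $d\ne0$ this is finite and rapidly decreasing. If $\Pi$ projects onto $x\ge0$, then
\[
\sum_{d\neq0} d\,\mu(d)=\|\Pi W^+(1-\Pi)\|_2^2-\|(1-\Pi)W^+\Pi\|_2^2=\pm\operatorname{Ind}(\Pi W^+\Pi)=\pm\nu .
\]
The last equality is the bulk--edge correspondence for the half-plane Landau operator: the edge index equals the number of Landau levels below the gap \cite{KS,LT}.

Fix $n$ and $d$, and sum the intersection numbers of the segments from $(n,k+h(n))$ to $(n+d,k+h(n+d))$ over $k$. If $n$ and $n+d$ lie in $[1,L]$, the sum is $h(n+d)-h(n)$, up to a fixed sign. If both lie on the same side of $[1,L]$, it is zero. There are at most $2|d|$ other values of $n$, and each contributes at most $|d|$. Telescoping in $n$ gives
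\[
J_{(L,0)}(W')=\pm\sum_{d\ne0}\mu(d)\big(d\,h(L)+O(d^2)\big)=\pm\nu\,h(L)+O(1).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:wall}
For every real $g\in C_c^\infty(\Delta)$ with $g\not\equiv0$, there is $C$ such that
\[
\EE|h(L)|\le C\Big(\sqrt{\Lambda_1(T)\Lambda_2(T)}+L\sqrt{\Lambda_2(T)/T}\Big)\qquad(L,T\ge1).
\]
Suppose the Burgers numbers are independent and identically distributed, with mean zero and positive variance. Then the localization length is infinite at every $E\in\Delta$, and
\[
\Lambda_1(T)\,\Lambda_2(T)^2\ge T/C,\qquad\limsup_{t\to\infty}\frac{M(t)}{t^{4/3}}>0 .
\]
\end{thm}
\begin{proof}
The first inequality follows from Prop.\ \ref{prop:wall} and Theorem \ref{thm:abstract}(b). In the independent case $\EE|h(L)|\ge\sqrt L/C$, so Theorem \ref{thm:abstract}(a) excludes a finite localization length. The choice $L=\lceil\sqrt{T\Lambda_1}\,\rceil$ gives $(T\Lambda_1)^{1/4}\le C\sqrt{\Lambda_1\Lambda_2}$, which is the stated product bound. In particular $\Lambda(T)\ge T^{1/3}/C$, which rules out $M(t)=o(t^{4/3})$.
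\end{proof}

\begin{rem}
If the motion from one dislocation to the next is at most diffusive, $M_1(t)=O(t)$, then $\limsup M_2(t)\,t^{-3/2}\sqrt{\log t}>0$. The exponent $3/2$ is that of Matheron and de Marsily \cite{MdM} for a randomly stratified classical flow.
\end{rem}

\section{Roughening as a localization transition}

Theorem \ref{thm:dichotomy} allows the Hamiltonian to be adapted to the surface. We now fix a natural Hamiltonian and vary only the temperature of the surface.

\subsection{The discrete Gaussian surface}
On a square torus of even side, give each integer-valued $h$ with $h(0)=0$ the weight $\exp(-\frac\beta2\sum_e(\nabla_eh)^2)$, where $e$ runs over the edges. We use two results, in the form given in \cite[Theorem 1.1 and Proposition 1.2]{KP}.
\begin{itemize}
\item (Fr\"ohlich--Park \cite{FP}.) For every $\beta$, exponential moments of linear functions of $\nabla h$ are at most those of the real Gaussian field with the same weight.
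\item (Fr\"ohlich--Spencer \cite{FS}.) There is $\beta_0>0$ such that for $\beta<\beta_0$ we have $\EE h(a)^2\ge\log\langle a\rangle/(C\beta)$, uniformly in the torus.
\end{itemize}
By the first result, these laws are tight as the torus grows, and all moments pass to the limit. Let $h$ have any limiting law. It is a random surface, and for finitely supported real $(s_e)$ and real $s$,
\begin{equation}\label{eqn:domination}
\EE\,e^{\sum_es_e\nabla_eh}\le e^{\sum_es_e^2/2\beta},\qquad\EE\,e^{s\,h(a)}\le e^{Cs^2\log\langle a\rangle/\beta}.
\end{equation}

In the setting of Section \ref{sec:steps}, assume that $0<3\lambda\le\dist(\Delta,\sigma(H_{\rm flat}))$. Take $H=H^\Gamma+V'$, where $V'$ is diagonal, with entries uniformly distributed in $[-\lambda,\lambda]$, independently of each other and of $h$.

\begin{thm}\label{thm:transition}
There is $\beta_1<\infty$ such that the following hold.
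\begin{enumerate}
\item[(a)] If $\beta>\beta_1$, the spectrum of $H$ in $\Delta$ is almost surely pure point, and $\sup_tM(t)<\infty$ for every $g\in C_c^\infty(\Delta)$.
\item[(b)] If $\beta<\beta_0$, the localization length is infinite at every $E\in\Delta$, and for every real $g\in C_c^\infty(\Delta)$ with $g\not\equiv0$ we have $\limsup_{t\to\infty}M(t)\sqrt{\log t}/t>0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (b)]
Eq.\ \eqref{eqn:domination} gives $\EE h(a)^4\le C\log^2\langle a\rangle$. By H\"older's inequality,
\[
w(a)\ge\big(\EE h(a)^2\big)^{3/2}\big(\EE h(a)^4\big)^{-1/2}\ge\sqrt{\log\langle a\rangle}/C .
\]
Apply Theorem \ref{thm:dichotomy} and Corollary \ref{cor:exponents}(b).
\end{proof}

\subsection{Localization at low temperature}
For (a) we use the fractional moment method \cite{AM}, expanding about an operator in which the steps absorb.

\begin{proof}[Proof of (a)]
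The vacuum decouples, so we work on $\Gamma$. Letters $u,u',v$ denote orbitals in $\ZZ^3\times\{1,\dots,N\}$, and $|u-u'|$ is the distance between their sites. Call $\bx\in\Gamma$ \emph{good} if, within the cube of radius $R$ about $\bx$, the set $\Gamma$ coincides with a half-space $\{y_3\le k\}$. Let $B$ be the set of orbitals at the other sites of $\Gamma$. Put
\[
H^\sharp=H-D,\qquad D=(V'+i)1_B .
\]

\emph{The reference resolvent.} Choose a partition of unity $\sum_nj_n^2=1$ with supports of diameter at most $R/2$, such that $\sum_n\|[H^\Gamma,j_n]\psi\|^2\le CR^{-2}\|\psi\|^2$. Fix $R$ larger than twice the range of $H_{\rm b}$, and so large that $CR^{-2}\le\lambda^2$.

Let $z=E+i\eta$ with $E\in\Delta$ and $\eta>0$. If the support of $j_n$ contains a good site, then $\|(H^\Gamma-E)j_n\psi\|\ge3\lambda\|j_n\psi\|$. Otherwise $j_n\psi=j_n1_B\psi$. Hence
\[
\|\psi\|\le\|1_B\psi\|+\frac1{3\lambda}\big(\|(H^\Gamma-E)\psi\|+\lambda\|\psi\|\big).
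\]
Put $\phi=(H^\sharp-z)\psi$. The imaginary part of $\langle\psi,\phi\rangle$ gives $\|1_B\psi\|^2+\eta\|\psi\|^2\le\|\phi\|\|\psi\|$. Consequently $\|(H^\Gamma-E)\psi\|\le2\|\phi\|+\|1_B\psi\|+\lambda\|\psi\|$. These three inequalities imply $\|\psi\|\le C\|\phi\|$.

So $G^\sharp=(H^\sharp-z)^{-1}$ is uniformly bounded. Conjugation by a slowly varying exponential weight gives the Combes--Thomas bound
\[
|G^\sharp(u,u')|\le Ce^{-4\mu|u-u'|},
\]
with $C$ and $\mu>0$ independent of $h$, $V'$, $z$ and $\beta$.

\emph{The expansion.} For finite $S\subset B$, let $G^S=(H^\sharp+D1_{B\setminus S}-z)^{-1}$. This does not depend on the potential in $S$, and $G^\emptyset=(H-z)^{-1}$. The resolvent identity gives
\begin{align*}
G^S(u,u')&=G^\sharp(u,u')-\sum_{v\in B\setminus S}G^\sharp(u,v)\,D_v\,G^S(v,u'),\\
G^S(v,u')&=\big(1-D_v\,G^S(v,v)\big)\,G^{S\cup\{v\}}(v,u')\qquad(v\in B\setminus S).
\end{align*}
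By the Schur complement formula, $G^S(v,v)=(V'_v-\Sigma)^{-1}$, where $\Sigma$ does not depend on $V'_v$. So the average of $|G^S(v,v)|^{1/2}$ over $V'_v$ is at most $C$. Therefore $\gamma_S(u)=\EE[\,|G^S(u,u')|^{1/2}\mid h\,]$ satisfies
\begin{equation}\label{eqn:recursion}
\gamma_S(u)\le Ce^{-2\mu|u-u'|}+C\sum_{v\in B\setminus S}e^{-2\mu|u-v|}\,\gamma_{S\cup\{v\}}(v).
\end{equation}

\emph{Steps are sparse.} Put $K=N(2R+1)^3$. The cube about a site which is not good contains a horizontal bond leaving $\Gamma$. The number of such bonds over an edge $e$ of $\ZZ^2$ is $|\nabla_eh|$. Fix distinct orbitals $v_1,\dots,v_n$, and let $\mathsf E$ be the set of at most $2Kn$ edges under their cubes. If all $v_i$ lie in $B$, then $\sum_{e\in\mathsf E}|\nabla_eh|\ge n/K$. Apply Eq.\ \eqref{eqn:domination} with $s_e=\pm\sqrt\beta$ and sum over the signs. This gives
\[
\PP(v_1,\dots,v_n\in B)\le\epsilon^n,\qquad\epsilon=(2\sqrt e\,)^{2K}e^{-\sqrt\beta/K}.
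\]

Now iterate Eq.\ \eqref{eqn:recursion} and average over $h$. The term of order $n$ involves $n$ distinct orbitals of $B$, so it is at most $C(C\epsilon)^ne^{-\mu|u-u'|}$. The remainder after $n$ steps is at most $\eta^{-1/2}(C\epsilon)^n$. Choose $\beta_1$ so that $C\epsilon\le\frac12$. With kernels extended by zero outside $\Gamma$, we obtain
\[
\EE\,|(H-z)^{-1}(u,u')|^{1/2}\le Ce^{-\mu|u-u'|}\qquad(\re z\in\Delta,\ \im z>0).
\]

\emph{Dynamics.} Let $\mathsf Q(u,u')\le1$ be the supremum of $|\varphi(H)(u,u')|$ over Borel functions $|\varphi|\le1_\Delta$. For a fixed operator plus independent uniformly distributed potentials, \cite[Theorem 7.7]{AW} states that
\[
\EE\,\mathsf Q(u,u')\le C\liminf_{\eta\downarrow0}\int_\Delta\EE\,|(H-E-i\eta)^{-1}(u,u')|^{1/2}\,dE,
\]
where $C$ depends only on the single-site law. Apply this conditionally on $h$, and use Fatou's lemma. The result is $\EE\,\mathsf Q(u,u')\le Ce^{-\mu|u-u'|}$. By the RAGE theorem, the spectrum in $\Delta$ is pure point.

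It remains to sum over the initial column. Let $u'$ lie at $(0,-k)$. By Eq.\ \eqref{eqn:local}, $\|g(H)\delta_{u'}\|\le C\varrho(u')^{-8}$. If $\varrho(u')\le\sqrt k$, then $h(y)\le-k+\sqrt k+1$ for some $|y|\le\sqrt k+1$. By Eq.\ \eqref{eqn:domination}, this has probability $O(k^{-8})$. So $\EE\varrho(u')^{-16}\le C\langle k\rangle^{-8}$, and the Cauchy--Schwarz inequality gives
\[
\EE\big|\big(e^{-itH}g(H)\big)(u,u')\big|^2\le C\,\EE\big[\mathsf Q(u,u')\,\varrho(u')^{-8}\big]\le Ce^{-\mu|u-u'|/2}\langle k\rangle^{-4}.
\]
Multiplying by $|u-u'|^2$ and summing bounds $M(t)$ uniformly in $t$.
\end{proof}

\begin{rem}
The scope of these results is as follows.
\begin{itemize}
\item The inequalities in Theorems \ref{thm:steps} and \ref{thm:wall} use no independence, ergodicity, symmetry or regularity of the disorder.
\item Delocalization here means infinite localization length and the stated transport bounds. We make no claim about the spectral type on a rough interface, and we do not prove matching upper bounds.
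\item By Theorem \ref{thm:dichotomy}, the temperatures at which \emph{some} admissible Hamiltonian is insulating are exactly those at which the surface is smooth. For the fixed Hamiltonian of Theorem \ref{thm:transition}, localization is proved only for large $\beta$.
\item Time-reversal invariant layers, whose index lies in $\ZZ/2$, are not covered.
\end{itemize}
\end{rem}

\end{document}
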